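\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\mil}{\textsf{MIL}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\cfg}[1]{\langle #1\rangle}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\Trap}{\mathit{Trap}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\idle}{\varepsilon}

\begin{document}
\title{Optimal Cut-offs for Invariants of Parametric Component-Based Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bozga, Iosif and Sifakis proved that the trap invariant of a parametric
component-based system is definable in the monadic logic that describes its
interactions. We give this theorem an optimal quantitative form and extend it
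to the intersection of all inductive invariants with $b$ clauses. Suppose that
components have $\sigma$ states and that interactions consist of a rendez-vous
of $\ell$ instances and a broadcast. The trap invariant can be built in
polynomial time and counts instances only up to $\ell+1$. For $b\geq2$, the
worst-case counting threshold is $\Theta(\ell\sigma b)$, and it is asymptotic
to $\ell\sigma b$ when all three parameters grow. The resulting deadlock check
is coNP-complete for traps, $\Pi_2^p$-complete for each fixed $b\geq2$, and
$\Pi_3^p$-complete for $b$ in unary. For components placed in an array, the
corresponding safety check is EXPSPACE-complete for each fixed $b\geq2$, which
closes a gap left by Esparza, Raskin and Welzel-Mohr.
\end{abstract}

A parametric system consists of an unknown number of copies of a few
finite-state components. Its correctness for all numbers of copies is
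undecidable in general~\cite{Bloem}. One response is to restrict the systems
until correctness has a \emph{cut-off}, a size beyond which no new errors
appear~\cite{EN}. Another is to keep the systems general and restrict the
proofs, by fixing a class of inductive invariants. This paper shows that
natural classes of proofs have small cut-offs of their own, and determines
them.

Our starting point is the method of Bozga, Iosif and Sifakis~\cite{BIS}, which
lifts the trap invariants of \textsc{D-Finder}~\cite{DFinder} to systems whose
interactions are written in Monadic Interaction Logic (\mil). Their main result
\cite[Theorem~2]{BIS} is that one computable \mil\ sentence defines the trap
invariant for all sizes. The construction uses quantifier elimination,
disjunctive normal forms, and a conjunction over the doubly exponentially many
monotone combinations of state predicates. No bound is given on the size or the
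quantifier rank of the result.

Later work widened the scope of the method. Bozga, Esparza, Iosif, Sifakis and
Welzel~\cite{BEISW} treat rings and trees, using monadic second order logic.
Esparza, Raskin and Welzel-Mohr~\cite{ERW} view a trap as an invariant with one
clause and introduce $\Ind_b$, the intersection of all inductive invariants
with $b$ clauses. These sets converge to the reachable set as $b$ grows. For
arrays described by transducers, they show that checking safety with $\Ind_b$
is in EXPSPACE, and PSPACE-complete for $b=1$. Czerner, Esparza, Krasotin and
Welzel-Mohr~\cite{CEKW} prove EXPSPACE-hardness when the class of invariants is
itself part of the input. To our knowledge, the complexity for fixed $b\geq2$
was open, and no tight bounds were known for \mil\ systems, even for traps.
Mere definability of $\Ind_b$ in \mil\ follows from Behmann's elimination of
set quantifiers~\cite{Behmann}, but the counting thresholds obtained in this
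way are exponential in $b$ and in the number of states.

To illustrate thresholds, take the semaphore example of~\cite{BIS}. A waiting
task becomes busy by taking a free semaphore, and a busy task returns to
waiting by releasing it. With one semaphore there are two kinds of deadlock:
the semaphore is free and all tasks are busy, or it is taken and all tasks
wait. Neither has a predecessor, so each is excluded by a trap. An interaction
names only one task, and our first theorem implies that the whole trap
invariant sees only whether a state contains zero, one, or at least two tasks.
We say that its \emph{threshold} is two.

Our contributions are summarized below. The thresholds are worst-case values
for the interactions of~\cite{BIS}, with $\ell$ rendez-vous participants and
$\sigma$ states per component, where $\ell,\sigma\geq2$.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & traps ($b=1$) & each $b\geq2$\\\hline
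threshold & $\ell+1$ & $\Theta(\ell\sigma b)$\\
deadlock check & coNP-complete & $\Pi_2^p$-complete\\
safety check on arrays & PSPACE-complete \cite{ERW} & EXPSPACE-complete\\\hline
\end{tabular}
\end{center}
For traps we also build, in polynomial time, a positive sentence with shared
subformulae that replaces the one of~\cite{BIS}. For several clauses we find
the leading constant of the threshold, which is~$1$. The main difficulty in
that case is that there is no canonical invariant excluding a given
configuration, and a good one may have to treat identical instances
differently. We use a matching argument to find a group of instances that can
nevertheless be treated alike and then resized.

We proceed as follows. \S\ref{sec:bounded} recalls the invariants of bounded
systems, \S\ref{sec:param} treats parametric trap invariants, and
\S\ref{sec:thresholds} determines the thresholds for $b$ clauses.
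\S\ref{sec:deadlock} and \S\ref{sec:arrays} give the complexity results, and
\S\ref{sec:conclusions} concludes.

\section{Invariants of Bounded Systems}\label{sec:bounded}

A \emph{component type} has finite sets of ports $\Po$ and states $\St$, and an
initial state $s_0$. Each port $p$ labels one transition, from $\pre p$ to
$\post p$. A \emph{symbol} is a port or the idle symbol $\idle$. The only
\emph{move} of $p$ is $(\pre p,\post p)$, and the moves of $\idle$ are all
pairs $(s,s)$. The two entries of a move are its \emph{source} and
\emph{target}.

A \emph{bounded system} consists of finitely many instances of component types
and a set of \emph{interactions}. An interaction $\alpha$ gives each instance
$i$ a symbol $\alpha(i)$ of its type. A \emph{configuration} gives each
instance a state, and $c_0$ denotes the initial one. There is a \emph{step}
$x\to y$ if, for some interaction $\alpha$, each $(x(i),y(i))$ is a move of
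$\alpha(i)$. A \emph{deadlock} is a configuration with no outgoing step.

\subsection{Traps}

The Petri net of the system has \emph{places} $(s,i)$ and one transition for
each interaction $\alpha$, with input places
$\pre\alpha=\set{(\pre{\alpha(i)},i)\mid\alpha(i)\neq\idle}$ and output places
$\post\alpha$ defined likewise. A \emph{marking} is any set $X$ of places, and
we write $X(i)=\set{s\mid(s,i)\in X}$. Configurations are the markings with one
place per instance. A set $W$ of places is a \emph{trap} if
$\pre\alpha\cap W\neq\emptyset$ implies $\post\alpha\cap W\neq\emptyset$, for
all $\alpha$. The \emph{trap invariant} $\Trap$ is the set of markings that
meet every trap met by $c_0$.

The \emph{closure} $X^\infty$ of a marking $X^0$ is the limit of the sequence
\begin{equation}\label{eq:closure}
X^{t+1}=X^t\cup\bigcup\set{\pre\alpha\mid\post\alpha\subseteq X^t}.
\end{equation}

\subsection{Invariants with Several Clauses}

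A \emph{box} is a set of configurations $B=\prod_iB(i)$, where each $B(i)$ is a
nonempty set of states. Boxes are the complements of the nontrivial clauses
over places. A set $U$ is \emph{closed} if $x\to y$ and $y\in U$ imply
$x\in U$. A \emph{$b$-separator} for $c$ is a list of $b$ boxes, possibly with
repetitions, whose union is closed and contains $c$ but not $c_0$. The
complement of this union is an inductive invariant with $b$ clauses that
excludes $c$. Following~\cite{ERW}, we let $\Ind_b$ be the set of
configurations without a $b$-separator. It contains all reachable
configurations.

The next lemma is the classical computation of a largest trap. The same idea
underlies the case $b=1$ of~\cite{ERW} and, in the forward direction, Cartesian
abstraction~\cite{MPR}.

\begin{lemma}\label{lem:closure}
A marking belongs to $\Trap$ iff its closure includes $c_0$. A configuration
belongs to $\Trap$ iff it belongs to $\Ind_1$.
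\end{lemma}
\begin{proof}
The complement of $X$ is a trap iff $\post\alpha\subseteq X$ implies
$\pre\alpha\subseteq X$, for all $\alpha$. So the complement of $X^\infty$ is
the largest trap disjoint from $X^0$, which proves the first claim. When all
$X(i)$ are nonempty, the same implication says that the box $\prod_iX(i)$ is
closed. The closure of a configuration is therefore the least closed box that
contains it.\qed
\end{proof}

\section{Parametric Systems}\label{sec:param}

We now fix component types with pairwise disjoint ports $\Po^k$ and states
$\St^k$, for $k\in[1,n]$. A \emph{size} $\M$ specifies a number $\M(k)\geq1$ of
instances of each type. From here on, $\Trap$ and $\Ind_b$ denote the unions of
the corresponding sets over all sizes.

\subsection{Interaction Formulae and Patterns}

\mil\ is first order logic with equality, in which each variable ranges over
the instances of one type, and ports and states are unary predicates. The
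interaction formulae of~\cite{BIS} are disjunctions of sentences
\begin{equation}\label{eq:source}
\textstyle\exists i_1\ldots\exists i_\ell~.~\varphi\wedge
\bigwedge_{j=1}^\ell p_j(i_j)\wedge
\bigwedge_{j=\ell+1}^{\ell+m}\forall i_j~.~(\psi_j\to p_j(i_j)),
\end{equation}
where $\varphi$ and the $\psi_j$ are conjunctions of equalities and
disequalities. Each choice of witnesses satisfying $\varphi$ \emph{generates}
the interaction that uses exactly the ports demanded. We adopt two conventions,
which hold in all examples of~\cite{BIS}: equalities compare variables of the
same type, and no choice of witnesses demands two ports from one instance.

An interaction is \emph{below} another if it is obtained from it by making one
or more active instances idle. The trap constraint of~\cite{BIS} refers to all
generated interactions, while the execution semantics there keeps the minimal
ones. The two readings agree unless one generated interaction is below another.
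The following normal form covers both, as well as arbitrary \mil\ sentences.

A \emph{pattern} consists of a list $L^k$ and a set $Q^k$ of symbols for each
type $k$. Its interactions are obtained by giving the entries of $L^k$ to
distinct instances of type $k$, the \emph{leaders}, and some symbol of $Q^k$ to
each other instance of that type, the \emph{followers}. A \emph{parametric
system} is given by its types and a finite list of patterns. It is
\emph{simple} if $|Q^k|\leq1$ throughout. We write $\sigma_k=|\St^k|$, and
$\ell_k$ for the greatest length of a list $L^k$.

A set of configurations, invariant under permutations of instances of the same
type, has \emph{threshold} $\theta$ for type $k$ if membership is unaffected by
adding an instance to a state of $\St^k$ that already contains at least
$\theta$ instances. A set with thresholds $\theta_1,\ldots,\theta_n$ is a
boolean combination of cardinality constraints $|s|\geq t$, with $s\in\St^k$
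and $t\leq\theta_k$. It is thus definable with quantifier rank
$\max_k\theta_k$. Conversely, a sentence of quantifier rank $\theta$, or with
$\theta$ variable names of type $k$, has threshold $\theta$ for that type. This
is the usual pebble game argument~\cite{Libkin}: with $\theta$ pebbles, a free
instance in the required state is always available.

\begin{lemma}\label{lem:patterns}
The following sets of interactions can be described by patterns.
\begin{enumerate}
\item Those generated by a disjunction of sentences \eqref{eq:source}, each with
at most $\ell$ existential variables. The system is simple and
$\ell_k\leq\ell$.
\item The minimal ones among these. The system is simple and
$\ell_k\leq2\ell+1$.
\item Those that satisfy an arbitrary \mil\ sentence over ports, of quantifier
rank $q\geq1$, or the minimal ones among them. Here
$\ell_k\leq2q(|\Po^k|+1)$.
\end{enumerate}
\end{lemma}
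\begin{proof}
(1) Split each disjunct according to which witnesses coincide, and take the
witnesses as leaders. All other instances of a type satisfy the same $\psi_j$,
so they receive the same symbol.

(2) At a given size, the interactions of a simple pattern are permutations of
one another. Suppose that $\alpha'$ is below $\alpha$. If $\M(k)\geq2\ell+1$,
they have a common follower of type $k$, which can be duplicated. If
$\M(k)\geq2\ell+2$, they have two, carrying the same pair of symbols, and one
can be deleted. So minimality depends only on the pattern and on the numbers
$\min(\M(k),2\ell+1)$. For each case in which it holds, turn followers into
leaders until these numbers are reached, and put $Q^k=\emptyset$ if
$\M(k)\leq2\ell$.

(3) Satisfaction depends only on the number of instances of each type that use
each symbol, truncated at $q$. If $u,v\geq2q$, every splitting $u=u_1+u_2$ is
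matched by a splitting $v=v_1+v_2$ with $\min(u_j,q)=\min(v_j,q)$. Apply this
to the users of each port, split into those that stay active and those made
idle. It follows that minimality depends only on the counts truncated at $2q$.
Each such truncated count vector is a pattern: the counts give the leaders, and
followers may use the symbols whose count is $2q$.\qed
\end{proof}

We need one more parameter. Let $D(Q)$ be the set of targets of the moves of
the symbols in $Q$. Let $\D_k$ consist of $\set{s_0^k}$ and of the sets
$D(Q^k)\notin\set{\emptyset,\St^k}$ arising from the patterns, and put
$d_k=|\D_k|$. Then $d_k$ is at most the number of patterns plus one. In a
simple system, $\D_k$ contains only singletons, so $d_k\leq\sigma_k$.

\subsection{Computing Trap Invariants in Polynomial Time}

The net has unboundedly many places, yet its closures are reached in a number
of rounds that does not depend on the size.

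\begin{lemma}\label{lem:rounds}
Let $\sigma=\max_k\sigma_k$, $K=\sum_k|\Po^k|(d_k+2)(\ell_k+1)$ and
$H=\sigma(K+1)$. At every size, if all $X^0(i)$ are nonempty, then
$X^H=X^\infty$.
\end{lemma}
\begin{proof}
For $p\in\Po^k$, let $A_p^t$ be the set of instances $i$ for which some
interaction $\alpha$ has $\alpha(i)=p$ and has all its output places at other
instances in $X^t$. These sets grow with $t$, and
\begin{equation}\label{eq:local}
X^{t+1}(i)=X^t(i)\cup\set{\pre p\mid i\in A_p^t,\ \post p\in X^t(i)}.
\end{equation}
Say that an instance $i$ of type $k$ \emph{blocks} $D$ at time $t$ if
$X^t(i)\cap D=\emptyset$. No instance blocks $\St^k$. Let $Z_k$ be the union of
the sets of blockers that have at most $\ell_k+1$ elements, over all times and
all $D\in\D_k\cup\set\emptyset$. For fixed $D$ the set of blockers shrinks with
time, so $|Z_k|\leq(d_k+1)(\ell_k+1)$.

Suppose that $i\in A_p^t\setminus Z_k$, as witnessed by an interaction of some
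pattern. No follower other than $i$ blocks $D(Q^k)$. Hence this set has at most
$\ell_k+1$ blockers, and $i$ is not one of them. So $i$ can act as a follower
with its output place, if any, in $X^t$. Any other follower $i'$ of type $k$
can then take over the role of $i$, which shows that $i'\in A_p^t$. Thus
$A_p^t$ either lies within $Z_k$ or misses at most $\ell_k$ instances of type
$k$. It changes at most $|Z_k|+1+\ell_k\leq(d_k+2)(\ell_k+1)$ times.

There are at most $K$ changes in all. Among the first $K+1$ disjoint blocks of
$\sigma$ consecutive times, there is one on which every $A_p^t$ is constant. On
this block, \eqref{eq:local} applies one fixed operator $\sigma$ times to each
$X^t(i)$. This set can grow at most $\sigma-1$ times, so the last application
changes nothing.\qed
\end{proof}

A sentence is \emph{positive} if its predicate symbols occur only under even
numbers of negations. We represent sentences as directed acyclic graphs, so a
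repeated subformula is stored once.

\begin{theorem}\label{thm:traps}
From a parametric system one can compute, in polynomial time, a positive \mil\
sentence with $\ell_k+1$ variable names of each type $k$ that defines $\Trap$
on all markings of all sizes. The same holds, with $\ell+1$ names, for the
interactions generated by a disjunction of sentences \eqref{eq:source} given as
input. In particular, $\Ind_1$ has threshold $\ell_k+1$. For every $\ell\geq1$,
some simple system with two states and $\ell$ leaders needs threshold $\ell+1$.
\end{theorem}
\begin{proof}
We build formulae $\xi_s^t(i)$ expressing $s\in X^t(i)$, starting from
$\xi_s^0(i)=s(i)$. At stage $t$, put $\tau_p=\xi^t_{\post p}$ and
$\tau_\idle=\top$. For a pattern $\pi$, let $\bar\imath=(i_j)_j$ name its
leaders and let $a_j$ be their symbols. Distinctness and membership in
$\bar\imath$ are understood within each type. For $s\in\St^k$, define
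\begin{align*}
\mathit{out}_\pi&=\textstyle\mathrm{distinct}(\bar\imath)\wedge
 \bigwedge_j\tau_{a_j}(i_j)\wedge\bigwedge_{h=1}^n\forall v_h~.~
 \big(v_h\in\bar\imath\vee\bigvee_{a\in Q^h}\tau_a(v_h)\big),\\
\mathit{in}_{\pi,s}(i)&=\textstyle\bigvee_{j:\,\pre{a_j}=s}i=i_j\ \vee\
 \big(i\notin\bar\imath\wedge\bigvee_{p\in Q^k:\,\pre p=s}\tau_p(i)\big),\\
\xi_s^{t+1}(i)&=\textstyle\xi_s^t(i)\vee
 \bigvee_\pi\exists\bar\imath~.~\mathit{out}_\pi\wedge\mathit{in}_{\pi,s}(i),
\end{align*}
where $v_h$ has type $h$ and the second line ranges over ports only. This is a
transcription of \eqref{eq:closure}. The required sentence is
$\bigwedge_k\forall v_k~.~\xi^H_{s_0^k}(v_k)$. If all $X^0(i)$ are nonempty, it
is correct by Lemmas~\ref{lem:closure} and~\ref{lem:rounds}. Otherwise some
$X^t(i)$ stays empty forever, and the marking satisfies neither the sentence
nor $\Trap$.

The formula $\xi_s^t(i)$ has one free variable. The leaders of its type use the
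other $\ell_k$ names, and $v_k$ reuses the name $i$, which is not free in
$\mathit{out}_\pi$. We store one copy of $\xi_s^t$ for each $s$, each $t\leq H$
and each name. This takes polynomial time.

For a disjunct \eqref{eq:source}, let $\mathit{out}$ be its body with each $p$
replaced by $\tau_p$. Let $\mathit{in}_s(i)$ be the disjunction, over all $j$
with $\pre{p_j}=s$, of $i=i_j$ if $j\leq\ell$ and of $\psi_j[i/i_j]$ otherwise.
By Lemma~\ref{lem:patterns}(1), we may compute $H$ with $\ell$ for $\ell_k$ and
$\sigma_k$ for $d_k$, without listing the patterns.

For the lower bound, take states $0$ (initial) and $1$, and one pattern whose
$\ell$ leaders loop on $1$ and whose followers move from $0$ to $1$. Put all
instances in state $1$. With $\ell$ instances the closure adds nothing, and
with $\ell+1$ it adds every initial place.\qed
\end{proof}

\section{Cardinality Thresholds}\label{sec:thresholds}

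We turn to an arbitrary number $b$ of clauses. Fix a type $k$ and drop the
index from $\ell_k$, $\sigma_k$, $d_k$ and $\D_k$. Put $r=\ell+1$ if the system
is simple, and $r=\ell+\sigma$ otherwise.

\subsection{Resizing a Separator}

Let $B_1,\ldots,B_b$ be a separator for $c$, and let $s\in\St^k$. A
\emph{feature} is a pair $(j,q)\in[1,b]\times\St^k$. An instance $i$ of type
$k$ \emph{has} this feature if $q\in B_j(i)$, and \emph{lacks} it otherwise. It
\emph{blocks} $(j,D)$ if $B_j(i)\cap D=\emptyset$. A nonempty set $C$ of
instances, all in state $s$ in $c$, is \emph{replaceable} if:
\begin{enumerate}
\item[(i)] whenever a member of $C$ blocks $(j,D)$ with $D\in\D$, so do
$\ell+1$ instances outside $C$;
\item[(ii)] every list of at most $\ell+\sigma$ features of members of $C$, in
which no feature occurs more than $r$ times, can be assigned to distinct members
of $C$, each having the feature assigned to it.
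\end{enumerate}

\begin{lemma}\label{lem:replace}
Let $c'$ be obtained from $c$ by exchanging a replaceable set $C$ for any set
$C'$, possibly empty, of instances in state $s$. If $c'$ has more than $\ell$
instances of type $k$, then it has a $b$-separator.
\end{lemma}
\begin{proof}
Put $B_j'(i')=\bigcup_{i\in C}B_j(i)$ for $i'\in C'$, and $B'_j(i)=B_j(i)$ for
all other instances. If $c\in B_j$ then $c'\in B_j'$. For each $j$, some
$B_j(i)$ omits the initial state of $i$. By (i) with $D=\set{s_0^k}$, we can
choose such an $i$ outside $C$. So no $B_j'$ contains the initial
configuration.

To prove closedness, take a step $x'\to y'$ with $y'\in B'_j$. We build a step
$x\to y$ of the same pattern at the original size, with $y\in B_j$. Instances
outside $C$ keep their roles and moves.

Select all leaders in $C'$. For each state that is the source of a follower in
$C'$, also select one such follower. This selects at most $\ell+\sigma$
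instances $i'$, and each $(j,y'(i'))$ is a feature of a member of $C$. If the
system is simple, the selected followers have distinct targets, since they are
all idle or there is at most one of them. So in every case no feature occurs
more than $r$ times. By (ii), the selected instances have distinct
representatives in $C$. Each representative takes the role and the move of the
instance it represents.

Every remaining $i\in C$ must become a follower with a target in $B_j(i)$. Let
$D=D(Q^k)$. The step $x'\to y'$ has a follower of type $k$, so
$D\neq\emptyset$. If $i$ blocked $(j,D)$, then $D\neq\St^k$, hence $D\in\D$. By
(i), there would be $\ell+1$ blockers outside $C$. One of them would be a
follower in $x'\to y'$, contradicting $y'\in B_j'$. So a suitable move exists
for $i$.

Now $x\to y$ and $y\in B_j$, so $x\in B_h$ for some $h$. The configurations $x$
and $x'$ agree on their common instances, and every state that $x'$ takes on
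$C'$ is taken by $x$ on $C$. Therefore $x'\in B_h'$.\qed
\end{proof}

To find replaceable sets we use a form of the expansion lemma from
kernelization~\cite{Thomasse,Fomin}. We include its proof.

\begin{lemma}\label{lem:hall}
Consider a bipartite graph with sides $I\neq\emptyset$ and $T$, where
$|I|\geq|T|+e$ and $e\geq0$. There is a nonempty $C\subseteq I$ with $|C|\geq e$
whose neighbourhood $N(C)$ can be matched into $C$.
\end{lemma}
\begin{proof}
Choose a minimal nonempty $C$ with $|C|\geq|N(C)|+e$. If there is no such
matching, Hall's theorem gives a set $Y\subseteq N(C)$ with fewer than $|Y|$
neighbours in $C$. Deleting them leaves a proper subset $C'$ with
$|C'|>|C|-|Y|\geq|N(C')|+e$. This contradicts minimality.\qed
\end{proof}

\begin{theorem}\label{thm:threshold}
For every parametric system and every $b\geq1$, the set $\Ind_b$ has threshold
$\theta=b\,(\sigma r+d(\ell+1))$ for type $k$. If the system is simple, then
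$\theta\leq2(\ell+1)\sigma b$.
\end{theorem}
\begin{proof}
Let $c$ have a separator and at least $\theta$ instances in state $s$. For each
$j$ and each $D\in\D$, reserve $\ell+1$ blockers of $(j,D)$, or all of them if
there are fewer. At least $b\sigma r$ instances in state $s$ remain; call this
set $I$. Let $T$ contain $r$ copies of each feature, adjacent to the instances
that have it. Lemma~\ref{lem:hall} with $e=0$ gives a set $C\subseteq I$
satisfying (ii). It also satisfies (i), because a blocker is left unreserved
only when $\ell+1$ others were reserved.

Since $\theta>\ell$, Lemma~\ref{lem:replace} lets us add an instance in state
$s$ and keep a separator. It also lets us remove one if there are more than
$\theta$. These are the two directions of the threshold property.\qed
\end{proof}

A \mil\ definition of $\Ind_b$ is thus obtained by examining the finitely many
configurations within the thresholds.

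\begin{example}
In the benchmark \texttt{sync}~$2/n$ of~\cite{BIS}, workers move in pairs from
their initial state $w$ to $u$, and return all together. For even $n$ there is
no reachable deadlock. Here $\ell=\sigma=2$ and $d=1$, so $\theta=9b$. Consider
the deadlock with one worker in $w$ and $n-1$ in $u$. Adding a worker in $u$
gives a reachable configuration. So this deadlock lies in $\Ind_b$ whenever
$n-1\geq9b$. Consequently, every inductive invariant in conjunctive normal form
that proves deadlock freedom for a given even $n$ has at least $n/9$ clauses.
\end{example}

\subsection{Removing the Factor Two}

The previous proof pays twice for each feature, once for instances that have it
and once for instances that lack it. For large $b$, one of the two payments is
negligible.

\begin{lemma}\label{lem:sharp}
For every $\eta>0$ there is $b_0$ such that, for all $b\geq b_0$ and all simple
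systems, $\Ind_b$ has a threshold of at most $(1+\eta)(\ell+1)\sigma b$ for type
$k$.
\end{lemma}
\begin{proof}
Let $f=\sigma b$ be the number of features, $g=\lfloor\eta rf/4\rfloor$ and
$\theta=rf+4g$. Since $f\geq b$ and $\ell+\sigma\leq rf/b$, we can choose $b_0$,
depending only on $\eta$, so that $\theta/g\leq8/\eta+4$ and
\[
g\geq\ell+\sigma,\qquad g\geq r\,\big(1+(\theta/g)\ln f\big).
\]
As before, it suffices to find a replaceable set within any set $I_0$ of
$\theta$ instances in state $s$. Call a feature \emph{common} if fewer than
$2g$ members of $I_0$ lack it. Let $f'$ be the number of uncommon features.

We first reserve $r$ disjoint subsets of $I_0$, such that each uncommon feature
is lacked by a member of each subset. We build them greedily. As long as at
most $g$ instances are reserved, each uncommon feature is lacked by at least
$g$ unreserved ones. By averaging, one unreserved instance lacks at least a
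fraction $g/\theta$ of the features still to be handled by the current subset.
So each subset is complete after at most $1+(\theta/g)\ln f$ choices, and at
most $g$ instances are reserved in all.

Next, for each common feature, reserve $r$ members of $I_0$ that lack it, or
all of them if there are fewer. The set $I$ of remaining instances has at least
$\theta-g-r(f-f')=rf'+3g$ elements. Since $\D$ contains only singletons, every
subset of $I$ satisfies (i).

Apply Lemma~\ref{lem:hall} to $I$, with $r$ copies of each uncommon feature and
$e=3g$. We claim that the resulting set $C$ satisfies (ii). Assign the uncommon
features of a list using the matching. Each common feature is held by more than
$3g-2g\geq\ell+\sigma$ members of $C$, so the remaining entries can be assigned
one by one to unused members.\qed
\end{proof}

\subsection{Lower Bounds}

All our remaining lower bounds use one construction, which forces a separator
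to solve a given constraint problem. Take a finite set of \emph{workers}, each
with a distinguished state $0$. A \emph{selection} is a set of worker places
with nonzero states, at most one per worker. A \emph{rule} has the form
\[
(j,E)\Rightarrow(J,F),
\]
where $j\in[1,b]$, $J\subseteq[1,b]$ and $E,F$ are selections. Sets of places
$Y_1,\ldots,Y_b$ \emph{solve} a set of rules if, for each rule with
$E\subseteq Y_j$, there is $h\in J$ with $F\subseteq Y_h$. We say that $E$ is
\emph{forbidden in $j$} to denote the rule
$(j,E)\Rightarrow(\emptyset,\emptyset)$.

Let $\J$ be a family of subsets of $[1,b]$ containing $\emptyset$, the
singletons, and each $J$ used in a rule. Add two \emph{controllers} with states
$\J\cup\set\top$. Write $\cfg{J,J',E}$ for the configuration in which the
controllers are in $J$ and $J'$, the workers named in $E$ are in the selected
states, and the other workers are in $0$. The steps are:
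\begin{align*}
\text{(a)}&&\cfg{\set j,\set j,\emptyset}&\to\cfg{\top,\top,\emptyset}
 &&\text{for }j\in[1,b],\\
\text{(b)}&&\cfg{\emptyset,\emptyset,\emptyset}&\to\cfg{J,\set j,\emptyset}
 &&\text{for }J\in\J,\ j\in[1,b]\setminus J,\\
\text{(c)}&&\cfg{J,J,F}&\to\cfg{\set j,\set j,E}
 &&\text{for each rule }(j,E)\Rightarrow(J,F).
\end{align*}

\begin{lemma}\label{lem:rules}
The rules have a solution iff some closed union of $b$ boxes contains
$\cfg{\top,\top,\emptyset}$ but not $\cfg{\emptyset,\emptyset,\emptyset}$.
\end{lemma}
\begin{proof}
Given a solution, let $B_j$ allow each controller the state $\top$ and the
states $J$ with $j\in J$, and allow worker $i$ the states $\set0\cup Y_j(i)$.
The union contains $\cfg{\top,\top,\emptyset}$ and the sources of (a). It
contains neither $\cfg{\emptyset,\emptyset,\emptyset}$ nor a target of (b). If
it contains a target of (c), this target lies in $B_j$, so $E\subseteq Y_j$.
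The source then lies in $B_h$, for the $h$ provided by the rule.

Conversely, take such a union. By (a), it contains each
$\cfg{\set j,\set j,\emptyset}$. No box contains two of these, since it would
then contain a target of (b). Number the boxes so that
$\cfg{\set j,\set j,\emptyset}\in B_j$, and put $Y_j(i)=B_j(i)\setminus\set0$
for each worker $i$. If a rule has $E\subseteq Y_j$, then
$\cfg{\set j,\set j,E}\in B_j$. By (c), some $B_h$ contains $\cfg{J,J,F}$. This
box also contains $\cfg{J,\set h,\emptyset}$, so $h\in J$ by (b).\qed
\end{proof}

Let $\theta(\ell,\sigma,b)$ be the least number that is a threshold of $\Ind_b$,
in every simple system, for every type with at most $\sigma$ states and at most
$\ell$ leaders.

\begin{theorem}\label{thm:optimal}
For all $\ell,\sigma,b\geq2$,
\[
(\ell-1)(\sigma-1)(b-1)<\theta(\ell,\sigma,b)\leq2(\ell+1)\sigma b.
\]
Moreover, $\theta(\ell,\sigma,b)=(1+o(1))\,\ell\sigma b$ as
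$\min(\ell,\sigma,b)\to\infty$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:threshold} and Lemma~\ref{lem:sharp}, only the lower bound
remains. Take $N$ workers with states $0,\ldots,\sigma-1$. For each worker $i$
and $1\leq t<\sigma-1$, include the rules
\[
(1,\emptyset)\Rightarrow([1,b],\set{(1,i)}),\qquad
(b,\set{(t,i)})\Rightarrow([1,b],\set{(t+1,i)}).
\]
Forbid each $\set{(\sigma-1,i)}$ in $b$. In each $j<b$, forbid every selection
of $\ell$ workers in one common state.

A \emph{slot} is a pair $(j,t)$ with $j<b$ and $t\geq1$. Worker $i$
\emph{occupies} it if $(t,i)\in Y_j$. In a solution every worker occupies a
slot, since otherwise $(1,i),\ldots,(\sigma-1,i)$ would all lie in $Y_b$. Each
slot has at most $\ell-1$ occupants. Conversely, any assignment of workers to
slots with this capacity gives a solution: if $i$ is assigned to $(j,t)$, put
$(t,i)$ in $Y_j$ and $(1,i),\ldots,(t-1,i)$ in $Y_b$. So a solution exists iff
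$N\leq(\ell-1)(\sigma-1)(b-1)$.

Make the workers instances of one type, give each controller its own type, and
take $\cfg{\emptyset,\emptyset,\emptyset}$ as initial configuration. The steps
(a)--(c) are described by finitely many simple patterns, independent of $N$.
The controllers and the at most $\ell$ workers named in a rule are leaders, and
the other workers take a port that loops on $0$. Lemma~\ref{lem:rules} gives
the bound.\qed
\end{proof}

The systems in the lower bounds of Theorems~\ref{thm:traps}
and~\ref{thm:optimal} have the form \eqref{eq:source}. No instance is idle at
the sizes used, so these bounds hold under both readings of that form.

For arbitrary \mil\ sentences, Lemma~\ref{lem:patterns}(3) and
Theorem~\ref{thm:traps} still give a polynomial threshold for traps.
Theorem~\ref{thm:threshold} gives an exponential one for $b\geq2$, since
$d\leq2^\sigma$. This difference is unavoidable.

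\begin{proposition}
For fixed $b\geq2$ and every $m\geq1$, there is a system described by a \mil\
sentence of size polynomial in $m$, for which $\Ind_b$ needs threshold at least
$2^m$.
\end{proposition}
\begin{proof}
The nonzero worker states are the literals $a_t,\bar a_t$, for $t\in[1,m]$.
Take all rules
\[
(1,\emptyset)\Rightarrow(\set{1,2},\set{(a_t,i)}),\qquad
(2,\set{(a_t,i)})\Rightarrow(\set1,\set{(\bar a_t,i)}).
\]
Forbid in $1$ every selection that gives each worker a literal and contains no
two opposite literals. The resulting interactions are defined by a \mil\
sentence of polynomial size. View truth assignments as sets of literals. In a
solution, each $Y_1(i)$ includes an assignment $\beta_i$. With fewer than $2^m$
workers, some assignment is opposite to no $\beta_i$. It then meets every
$\beta_i$, which yields a forbidden selection. With $2^m$ workers, let the sets
$Y_1(i)$ enumerate all assignments and put
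$Y_2(i)=\set{a_t\mid\bar a_t\in Y_1(i)}$. This is a solution, and
Lemma~\ref{lem:rules} applies.\qed
\end{proof}

\section{The Complexity of Proving Deadlock Freedom}\label{sec:deadlock}

The \emph{$b$-clause check} takes a parametric system, given by its list of
patterns, and asks whether $\Ind_b$ contains no deadlock. A positive answer
proves deadlock freedom for all sizes. For $b=1$ this is the verification
condition of~\cite{BIS}, with markings restricted to configurations.

\begin{theorem}\label{thm:complexity}
The $b$-clause check is coNP-complete for $b=1$, and $\Pi_2^p$-complete for each
fixed $b\geq2$. Both lower bounds hold for simple systems. If $b$ is part of the
input, in unary, the check is $\Pi_3^p$-complete.
\end{theorem}
\begin{proof}
\emph{Upper bounds.} A sentence with $\ell_k+1$ variable names of each type $k$
says that some pattern is enabled. So the set of deadlocks has threshold
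$\ell_k+1$. By Theorem~\ref{thm:threshold}, if $\Ind_b$ contains a deadlock,
then it contains one of size polynomial in $b$ and in the input.

Given a set of allowed moves for each instance, we can decide in polynomial
time whether some step uses only allowed moves. Indeed, for each pattern and
type, this is a perfect matching problem between the instances and the roles,
of which $|L^k|$ are leader roles and $\M(k)-|L^k|$ are follower roles. This
test recognizes deadlocks and computes closures of configurations, so the case
$b=1$ is in coNP.

In general, the check says that for every small deadlock there are $b$ boxes,
containing it and not $c_0$, such that no step enters their union from outside.
This is a $\Pi_3^p$ statement. A step $x\to y$ enters the union iff there are
$j$ and instances $i_1,\ldots,i_b$ with $y\in B_j$ and $x(i_h)\notin B_h(i_h)$
for all $h$. For fixed $b$, we can try all these choices with the matching
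test, which gives membership in $\Pi_2^p$.

\emph{Lower bounds.} Suppose that rules are guarded by conjunctions of literals
over boolean variables $x$, and let $\R_x$ be the set of rules whose guards
hold. Give each variable, worker and controller its own type. Variables and
workers start in $0$, and controllers in $\emptyset$. Each step (a)--(c)
becomes a simple pattern, which tests its guard using loop ports. While both
controllers are in $\emptyset$, let any variable move from $0$ to $1$. Finally,
add loop interactions that are enabled whenever a controller is not in $\top$,
a worker is not in $0$, or a type has two instances.

The deadlocks are now exactly the configurations $\cfg{\top,\top,\emptyset}$
with one instance per type and any valuation $x$. For each $x$, the
configuration $\cfg{\emptyset,\emptyset,\emptyset}$ is reachable, so no
separator contains it. Restricting a separator to the valuation $x$ therefore
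yields a solution of $\R_x$, by Lemma~\ref{lem:rules}. Conversely, the boxes
built in that lemma, with $x$ held fixed, allow no controller in $\emptyset$.
So they remain closed and omit the initial configuration. Hence the check
succeeds iff $\R_x$ is solvable for all $x$.

We now reduce from the standard complete problems~\cite{Wrathall}. A worker
with states $0,1$ is identified with its nonzero place.

For $b=1$, take a CNF formula over $x$, with a worker $v$ for each clause. For
each literal of that clause, include $(1,\emptyset)\Rightarrow(\set1,\set v)$,
guarded by the literal. Forbid the set of all workers in $1$. Then $\R_x$ is
solvable iff $x$ falsifies the formula.

For fixed $b\geq2$, take $\forall x\exists y~.~\phi$, with $\phi$ in CNF and
without tautological clauses. Use workers $y_t,\bar y_t$ and the rules
\[
(1,\emptyset)\Rightarrow(\set{1,2},\set{y_t}),\qquad
(2,\set{y_t})\Rightarrow(\set1,\set{\bar y_t}).
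\]
For each clause, forbid in $1$ the set of negations of its $y$-literals, under
the guard that its $x$-literals are false. In a solution, $Y_1$ includes an
assignment to $y$, and this assignment satisfies $\phi$. Conversely, given a
satisfying assignment, put the true literals in $Y_1$ and the false variables
in $Y_2$.

For $b$ in the input, take
$\forall x\exists y\forall z~.~\gamma_2\vee\ldots\vee\gamma_b$, where the
$\gamma_j$ are conjunctions of literals and $z$ is nonempty. Use workers
$y_t,\bar y_t$, and forbid each $\set{y_t,\bar y_t}$ in $1$. Each $z_t$ gets one
worker, whose two nonzero places are its literals. Include
$(1,\emptyset)\Rightarrow([2,b],F)$ for every assignment $F$ to $z$. One pattern
describes all these rules, by making the $z$-workers followers with two ports
each. For each $j\geq2$ and each $z$-literal $\lambda$:
\begin{itemize}
\item forbid $\set\lambda$ in $j$ if its negation occurs in $\gamma_j$;
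\item for each $x$-literal of $\gamma_j$, forbid $\set\lambda$ in $j$ under the
guard that this literal is false;
\item for each $y$-literal $\mu$ of $\gamma_j$, include
$(j,\set\lambda)\Rightarrow(\set1,\set\mu)$.
\end{itemize}
Given a solution, extend the $y$-literals of $Y_1$ to an assignment. Each
assignment to $z$ lies in some $Y_j$ with $j\geq2$, and then $\gamma_j$ holds.
Conversely, given a suitable $y$, let $Y_1$ be its set of true literals. If the
$x$- and $y$-literals of $\gamma_j$ hold, let $Y_j$ contain the $z$-literals
whose negations do not occur in $\gamma_j$. Otherwise let $Y_j=\emptyset$. This
is a solution.\qed
\end{proof}

These reductions use deadlocks with one instance per type. So, up to polynomial
reductions, checking all sizes at once is no harder than checking a single
bounded system.

\section{Linear Architectures}\label{sec:arrays}

The situation changes when instances are ordered. A \emph{regular transition
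system} has words as configurations, a nondeterministic automaton (NFA) for the
initial words, and a length-preserving nondeterministic transducer for the
steps. In terms of boxes, the definition of~\cite{ERW} for $b\geq2$ reads as
follows: $w\in\Ind_b$ iff there is an initial word of the same length that lies
in every closed union of $b$ boxes containing $w$. For each $b$, deciding
whether $\Ind_b$ avoids the language of a given NFA of unsafe words is in
EXPSPACE~\cite{ERW}. Lemma~\ref{lem:rules} yields the matching lower bound.

\begin{theorem}\label{thm:arrays}
For every fixed $b\geq2$, deciding whether $\Ind_b$ of a regular transition
system avoids the unsafe words is EXPSPACE-complete.
\end{theorem}
\begin{proof}
The following corridor tiling problem is EXPSPACE-complete (see
\cite{Boas,HP}). We are given tiles, horizontal and vertical compatibility
relations, a first and a last tile, and $m\geq1$ in unary. We ask for a
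compatible tiling with $2^m$ columns and any number of rows, with the given
tiles in the top left and bottom right corners.

We use the standard encoding with addresses. A \emph{block} is a tile followed
by an $m$-bit address, least significant bit first. A \emph{row} is a nonempty
sequence of blocks followed by $\#$. A sequence $x$ of rows is
\emph{well formed} if its first and last tiles are the given ones, adjacent
tiles in a row are compatible, each row starts with address $0^m$, and exactly
the last block of each row has address $1^m$. An automaton of polynomial size
recognizes these words. A pair of positions $u<v$ in $x$ is \emph{faulty} if
either:
\begin{enumerate}
\item they are corresponding bits of adjacent blocks in a row, and the bit at
$v$ differs from the one obtained by incrementing the first address; or
\item they hold vertically incompatible tiles with equal addresses in
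consecutive rows.
\end{enumerate}
A tiling exists iff some well-formed word has no faulty pair.

Given a well-formed word with two marked positions, an NFA of polynomial size
can check that the pair is \emph{not} faulty. It decides the first condition
with counters up to $m+1$ and a carry bit. If the marks are on incompatible
tiles in consecutive rows, it guesses a bit at which the two addresses differ.

For a well-formed $x$, take one worker with states $0,1$ for each position. The
set $\R_x$ contains $(1,\emptyset)\Rightarrow(\set{1,2},\set u)$ for each
position $u$. It forbids in $1$ every pair that is not faulty, and in $2$ every
set consisting of all positions but one. In a solution, $Y_2$ misses at least
two positions. These lie in $Y_1$, so they form a faulty pair. Conversely, a
faulty pair gives a solution, with $Y_1$ the pair, $Y_2$ its complement and all
other $Y_j$ empty.

Encode $\cfg{J,J',E}$ by the two controller states followed by $x$, with the
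positions of $E$ marked. The transducer performs the steps (a)--(c) for $\R_x$,
leaving $x$ unchanged. By the preceding discussion, it has polynomial size. The
initial words encode $\cfg{\emptyset,\emptyset,\emptyset}$ and the unsafe words
encode $\cfg{\top,\top,\emptyset}$, over all well-formed $x$.

Since steps preserve $x$, we can apply Lemma~\ref{lem:rules} to each $x$
separately. If $x$ has a faulty pair, the boxes of that lemma contain its
unsafe word and no initial word. If it has none, every closed union of $b$
boxes containing its unsafe word also contains its initial word. Hence $\Ind_b$
contains an unsafe word iff a tiling exists. As EXPSPACE is closed under
complement, the theorem follows.\qed
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For the systems of~\cite{BIS}, the existence of a proof by invariants with $b$
clauses is decided by configurations of polynomial size. We determined the
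optimal threshold exactly for traps and asymptotically for several clauses, and
obtained the exact complexity of the resulting checks. A second clause raises
this complexity by one level of the polynomial hierarchy when instances are
interchangeable, and from PSPACE to EXPSPACE when they are ordered.

Our bounds do not cover equalities between indices of different types, nor the
invariants of~\cite{BEISW} which state that a set of places holds exactly one
token. We have not implemented the construction of Theorem~\ref{thm:traps}, so
its practical performance remains to be assessed.

\end{document}
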